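# Dimension spectra of conformal iterated function systems: uniform perfectness, realization, and the Das–Simmons conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the infinite conformal iterated function systems whose dimension spectrum is uniformly perfect, and deduce that no uniformly perfect Cantor set is a dimension spectrum. In the other direction, every finite union of nondegenerate compact intervals in $[0,1)$ that contains $0$ is a dimension spectrum. We disprove the three conjectures of Das and Simmons and prove corrected versions. Their mirror conjecture holds for similarity systems, and for almost every similarity system on the line the local dimension of the spectrum is given by an explicit formula.

## 1. Introduction

A *CIFS* is a conformal iterated function system $(u_a)_{a\in E}$ on a compact set $X\subset\mathbb R^d$ in the sense of [MU1, DS]. In particular it is uniformly contracting, has bounded distortion, and satisfies the open set condition. The alphabet $E$ is always countably infinite. An *SIFS* is a CIFS consisting of similarities.

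For $A\subset E$, let $\delta(A)$ be the Hausdorff dimension of the limit set of $(u_a)_{a\in A}$, with $\delta(\emptyset)=0$. The *dimension spectrum* and its maximum are
$$K=\{\delta(A):A\subset E\},\qquad h=\delta(E).$$
Put $r_a=\sup_X|u_a'|$. Unless another labelling is specified, $E=\mathbb N$ and $r_1\ge r_2\ge\cdots$. Write
$$R_n(s)=\sum_{m>n}r_m^s,\qquad \theta=\inf\{s:R_0(s)<\infty\},\qquad \dim_xK=\lim_{\varepsilon\to0}\dim_H\big(K\cap(x-\varepsilon,x+\varepsilon)\big).$$
We call $K$ *uniformly perfect at* $x\in K$ if there is $c>0$ such that, for every $0<\varepsilon\le h$, some $y\in K$ satisfies $c\varepsilon\le|y-x|\le\varepsilon$. It is *uniformly perfect* if one $c$ works for all $x\in K$.

### Previous results

Kesseböhmer and Zhu [KZ] gave criteria for $K$ to be an interval or to have gaps. Chousionis, Leykekhman and Urbański [CLU], extending [MU1], proved that $K$ is compact and perfect and contains $[0,\theta]$. They conjectured that every compact perfect subset of $[0,\infty)$ (containing $0$) is a spectrum. They also asked whether a spectrum can fail to be uniformly perfect, and whether it can have any prescribed finite number of components.

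Das and Simmons [DS] constructed one compact perfect set containing $0$, with factorially separated scales, that is not a spectrum. They also showed that the SIFS with $r_n=2^{-n^2}$ has a spectrum of Hausdorff dimension zero, which is therefore not uniformly perfect. Chitanga, Lemmens and Nussbaum [CLN] found continued fraction spectra with two and with three components, and record the question on a prescribed number of components as open.

Das and Simmons [DS, §5] made three conjectures about CIFS spectra. I know of no previous resolution of any of them.

* **(C1)** If $K$ and $h-K$ are both spectra, then $K$ is an interval.
* **(C2)** The function $x\mapsto\dim_xK$ is continuous and nonincreasing on $K$.
* **(C3)** Either $K$ is a finite union of intervals, or $\dim_HK=0$, or $\dim_xK=\min(1,c/x)$ on $K$ for some $0<c<h$.

### New results

**Theorem A.** *For a CIFS the following are equivalent:*

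1. *$K$ is uniformly perfect;*
2. *$K$ is uniformly perfect at $h$;*
3. *$h=\theta$, or $\inf_n R_n(h)/r_n^h>0$.*

*These conditions imply $K\supset[0,\varepsilon]$ for some $\varepsilon>0$. In particular, no uniformly perfect Cantor set, such as the middle-third set, is the spectrum of a CIFS in any dimension.*

Thus both phenomena found in [DS] are general: every uniformly perfect Cantor set fails to be a spectrum, or equivalently every totally disconnected spectrum fails to be uniformly perfect.

**Theorem B.** *Every finite union of nondegenerate compact intervals in $[0,1)$ that contains $0$ is the spectrum of a CIFS on $\mathbb R$ consisting of polynomial maps.*

This answers the question of [CLU] on components, with all endpoints prescribed. The symmetric set $[0,\frac14]\cup[\frac12,\frac34]$ disproves (C1). The next theorem shows what survives of (C1).

**Theorem C.** *Suppose $K$ and $h-K$ are both CIFS spectra. Then $K\supset[0,\varepsilon]\cup[h-\varepsilon,h]$ for some $\varepsilon>0$. If both are SIFS spectra, then $K=[0,h]$.*

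Consequently $[0,\frac14]\cup[\frac12,\frac34]$ is a CIFS spectrum but not an SIFS spectrum, so the two classes of spectra differ.

For $s>\theta$ define
$$D(s)=\liminf_{n\to\infty}\frac{n\log 2}{-\log R_n(s)}\in[0,\infty].$$

**Theorem D.**

(a) *For every CIFS, $sD(s)$ is nonincreasing and $(s-\theta)D(s)$ is nondecreasing. In particular $D$ is continuous, and if $\theta=0$ then $D(s)=c/s$ for some $c\in[0,\infty]$.*

(b) *For every CIFS, $\dim_xK\le\min(1,D(x))$ for all $x\in K$ with $x>\theta$.*

(c) *Let $\sum r_n\le1$, and let $\xi_n$ be independent and uniform on $[\frac12,1]$. Almost surely, an SIFS on $\mathbb R$ with ratios $\xi_nr_n$ has equality in (b) at every point $x>\theta$ of its spectrum.*

(d) *For $0<\theta<1$, every function $(\theta,\infty)\to(0,\infty)$ with the two monotonicity properties in (a) is the function $D$ of an SIFS on $\mathbb R$ with that value of $\theta$.*

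So the law $\min(1,c/x)$ holds almost surely when $\theta=0$. For any $\theta$, the local dimension is almost surely nonincreasing, and continuous except possibly at $\theta$. Part (b) contains the zero-dimensional example of [DS].

**Theorem E.** *Conjecture (C3) and both assertions of (C2) are false.*

(a) *There is an SIFS on $\mathbb R$ with $K=[0,\frac12]\cup Z$, where $Z\subset(\frac12,1]$ has Hausdorff dimension zero and accumulates at $\frac12$.*

(b) *There is a CIFS on $\mathbb R$, consisting of similarities and one further Möbius map, with points $x<y$ in $K$ such that $\dim_xK<\dim_yK=1$.*

I do not know whether the local dimension is nonincreasing for every SIFS.

## 2. Preliminaries

Write $[n]=\{1,\dots,n\}$, $E_n=\mathbb N\setminus[n]$, $\ell_a=-\log r_a$, and
$$S_A(s)=\sum_{a\in A}r_a^s,\qquad \psi_A(s)=\sum_{a\in A}\ell_ar_a^s .$$
For a word $\omega$, let $u_\omega$ be the corresponding composition. Let $Q$ be a distortion constant, so that $|u_\omega'(z)|\le Q|u_\omega'(z')|$ for all $\omega,z,z'$. Constants in $\asymp$ and $\lesssim$ may depend on the system, but not on subsets of the alphabet.

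Define
$$L_{A,s}g=\sum_{a\in A}|u_a'|^s\,g\circ u_a,\qquad \lambda_A(s)=\lim_{n\to\infty}\|L_{A,s}^n1\|_\infty^{1/n}.$$
Thus $\log\lambda_A$ is the pressure. We have $Q^{-s}S_A(s)\le\lambda_A(s)\le S_A(s)$, and $\lambda_A(s+t)\le r_1^t\lambda_A(s)$ for $t\ge0$. For similarities, $\lambda_A=S_A$. We use the following standard facts [MU1, MU2].

* Both $\lambda_A(s)$ and $\delta(A)$ are the suprema of their values on finite subsets of $A$.
* (Bowen's formula.) $\delta(A)\le s$ if and only if $\lambda_A(s)\le1$.
* $\lambda_A$ is continuous on $(\theta,\infty)$, and on $[0,\infty)$ if $A$ is finite.

Hence $\lambda_A(\delta(A))=1$ if $A$ is finite and nonempty, or if $\delta(A)>\theta$. Call a set of either kind *regular*.

If $g$ is bounded above and away from zero, iteration shows that $L_{A,s}g\ge\alpha g$ implies $\lambda_A(s)\ge\alpha$, and likewise with $\le$. We call this the *comparison principle*.

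For finite nonempty $A$, the functions $\lambda_A(s)^{-n}L_{A,s}^n1$ take values in $[Q^{-s},Q^s]$. Their pointwise Banach limit $g=g_{A,s}$ has the same bounds and satisfies
$$L_{A,s}g=\lambda_A(s)g,\qquad \frac{g(z)}{g(z')}\le\sup_\omega\frac{|u_\omega'(z)|^s}{|u_\omega'(z')|^s},\tag{1}$$
the supremum being over words in $A$. Put $g_{\emptyset,s}=1$.

The next two lemmas are uniform versions of the one-letter estimates in [KZ], [CLU] and [DS, Claim 3.1].

**Lemma 1.** *If $A\subset B$, $0\le s\le t\le d$ and $S_A(t)<\infty$, then*
$$\lambda_B(s)-\lambda_A(t)\asymp S_B(s)-S_A(t).$$

*Proof.* Since $r_a/Q\le|u_a'|\le r_a\le r_1<1$, there is $M\ge1$ with $|u_a'|\ge r_a^M$ for all $a$. Hence $|u_a'|^s\asymp r_a^s$ and $1-|u_a'|^{t-s}\asymp1-r_a^{t-s}$. Multiplying gives $|u_a'|^s-|u_a'|^t\asymp r_a^s-r_a^t$. For finite $A,B$ and $g=g_{A,t}$, it follows that
$$L_{B,s}g-\lambda_A(t)g\asymp(S_B(s)-S_A(t))\,g.$$
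Apply the comparison principle. For infinite sets, intersect with $[n]$ and let $n\to\infty$. ∎

In particular,
$$\lim_{n\to\infty}\delta(A\cup E_n)=\max(\delta(A),\theta).\tag{2}$$
If $A\subset B$ are regular, estimating $1-\lambda_A(\delta(B))$ by Lemma 1 in two ways gives
$$\int_{\delta(A)}^{\delta(B)}\psi_A(s)\,ds\asymp S_{B\setminus A}(\delta(B)).\tag{3}$$

**Lemma 2.** *Fix $\sigma>\theta$. If $A\subset B$ and $\delta(B)\ge\sigma$, then*
$$\delta(B)-\delta(A)\asymp_\sigma S_{B\setminus A}(\delta(B)).$$

*Proof.* Let $x=\delta(A)$ and $y=\delta(B)$. By Lemma 1 the right side is comparable to $1-\lambda_A(y)$. We have $1-\lambda_A(y)\ge1-r_1^{y-x}\gtrsim y-x$. The reverse estimate is trivial if $x\le\sigma':=(\sigma+\theta)/2$. Otherwise $A$ is regular, and $1-\lambda_A(y)\asymp\int_x^y\psi_A\le\psi_E(\sigma')(y-x)$. ∎

The following greedy argument is due to Kesseböhmer and Zhu [KZ].

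**Lemma 3.** *Let $F$ be finite, let $T=\{t_1,t_2,\dots\}$ be infinite and disjoint from $F$, and let $\delta(F)<s<\delta(F\cup T)$. Starting from $F$, examine $t_1,t_2,\dots$ in turn, accepting a letter exactly when the enlarged set has dimension at most $s$.*

(a) *If $s\notin K$, there is a last rejected letter.*

(b) *Suppose that for every $n$ and every finite $A$ with $F\subset A\subset F\cup T$, the function $g=g_{A,s}$ satisfies*
$$\sum_{m>n}|u_{t_m}'|^s\,g\circ u_{t_m}\ \ge\ |u_{t_n}'|^s\,g\circ u_{t_n}.\tag{4}$$
*Then $s\in K$.*

*Proof.* Let $B$ be the final set. Then $\lambda_B(s)\le1$, so some letter is rejected. Every rejected $t_n$ satisfies $1<\lambda_{B\cup\{t_n\}}(s)\le\lambda_B(s)+Cr_{t_n}^s$. If infinitely many are rejected, then $\lambda_B(s)=1$, and so $\delta(B)=s$. This proves (a).

For (b), suppose $t_n$ is the last rejected letter, and let $A$ be the finite set tested at that step. By (4), $L_{B,s}g_{A,s}\ge L_{A,s}g_{A,s}$. Thus $\lambda_B(s)\ge\lambda_A(s)>1$, a contradiction. ∎

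## 3. Proof of Theorem A

If $h=\theta$, then $K=[0,h]$ and all the assertions hold. Assume $h>\theta$. The implication 1⇒2 is trivial.

**2⇒3.** By Lemma 2, $h-\delta(A)\asymp S_{E\setminus A}(h)$. This sum is at most $R_n(h)$ if $[n]\subset A$, and at least $r_n^h$ otherwise. So, for a fixed $C$, no point of $K$ has distance from $h$ in $(CR_n(h),\,r_n^h/C)$. Uniform perfectness at $h$ therefore bounds $R_n(h)/r_n^h$ from below.

Now assume condition 3. Since $r_m\le r_n$ for $m>n$, there is $q>0$ with
$$R_n(s)\ge qR_{n-1}(s)\ge qr_n^s\qquad(n\ge1,\ 0<s\le h).\tag{5}$$

**The initial interval.** Split $E_n$ into its even and odd elements. By monotonicity of $(r_m)$, each part $P$ has $S_P(h)\ge R_{n+1}(h)/2\ge q^2r_n^h/2$. For $s\le h$ we have $S_P(s)\ge S_P(h)^{s/h}$. Hence, for all sufficiently small $s>0$ and all $n$,
$$R_n(s)\ge2(q^2/2)^{s/h}r_n^s\ge Q^{2s}r_n^s.$$
By (1), this implies (4) with $F=\emptyset$ and $T=E$. Thus $[0,x_0]\subset K$ for some $x_0>0$, and we may take $x_0\ge\theta$.

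**3⇒1.** Points of $[0,x_0]$ satisfy the required condition uniformly. Let $x=\delta(A)>x_0$, and put
$$z_m=\delta(A\cap[m]),\qquad y_m=\delta(A\cup E_m),\qquad w_m=y_m-z_m .$$
Then $z_m\le x\le y_m$, $w_0=h$, and $w_m\downarrow0$ by (2). It suffices to prove
$$w_{m-1}\lesssim w_m\tag{6}$$
uniformly in $A$ and $m$. Indeed, if $w_m<\varepsilon\le w_{m-1}$, then one of the points $z_m,y_m\in K$ has distance from $x$ between $w_m/2$ and $\varepsilon$.

If $z_m\le x_0/2$, then $w_m\ge x_0/2$ and (6) holds. Otherwise $F=A\cap[m-1]$ is nonempty. For $j\in F$, $s\ge x_0/2$ and $v=\ell_m-\ell_j\ge0$,
$$\frac{\ell_mr_m^s}{\ell_jr_j^s}\le(1+v/\ell_1)e^{-x_0v/2}\lesssim1.$$
Hence $\psi_{A\cap[m]}\asymp\psi_F$ on $[z_m,y_m]$. By (3) and (5),
$$\int_{z_{m-1}}^{y_{m-1}}\psi_F\asymp R_{m-1}(y_{m-1})\lesssim R_m(y_m)\asymp\int_{z_m}^{y_m}\psi_F.\tag{7}$$

If $m\in A$, then $y_{m-1}=y_m$. As $\psi_F$ is decreasing, its mean over the first interval in (7) is at least its mean over the second. This gives (6).

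If $m\notin A$, then $z_{m-1}=z_m$. Applying (3) to $A\cup E_m\subset A\cup E_{m-1}$ gives
$$(y_{m-1}-y_m)\,\ell_mR_m(y_{m-1})\lesssim r_m^{y_{m-1}}.$$
So $w_{m-1}-w_m\lesssim1/\ell_m$ by (5). If $w_m\ge1/\ell_m$, this proves (6). Otherwise $w_{m-1}\lesssim1/\ell_m$. Since $\ell_j\le\ell_m$ for $j\in F$, the function $\psi_F$ then varies by a bounded factor on $[z_{m-1},y_{m-1}]$, and (7) gives (6). ∎

## 4. Proof of Theorem B

Write the target set as $\bigcup_{i=0}^k[a_i,b_i]$, where $0=a_0<b_0<a_1<\dots<b_k<1$. Let $\mathbf e^0$ be its endpoint vector $(b_0,a_1,\dots,b_k)$. Choose a closed ball $\mathcal B$ about $\mathbf e^0$ on which these inequalities persist. From now on $a_i,b_i$ are the coordinates of a variable $\mathbf e\in\mathcal B$. We build a system whose spectrum has endpoints close to $\mathbf e$, and then apply Brouwer's theorem.

The alphabet is $E=H\cup T$, with $H=\{1^-,1^+,\dots,k^-,k^+\}$ and $T=\{t_1,t_2,\dots\}$. Each letter of $H$ is its own *type*, and all letters of $T$ have type $*$.

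**Step 1: a matrix model.** For $i\ge1$ put $\alpha_i=2^{-1/a_i}$. Define $\beta_0,\dots,\beta_k\in(0,1)$ successively by requiring
$$\beta_0^s+\sum_{j=1}^i\frac{\beta_j^s}{1-2\alpha_j^s}=2^s-1\quad\text{at }s=b_i.\tag{8}$$
This is possible because the previously defined terms decrease in $s$, while the right side increases and lies in $(0,1)$. The $\beta_i$ depend continuously on $\mathbf e$.

Let $W=(w_{pq})$ be the matrix indexed by types whose only nonzero entries are
$$w_{**}=\beta_0,\qquad w_{*\,i^-}=1,\qquad w_{i^+*}=\beta_i/\alpha_i,\qquad w_{pq}=\alpha_i\quad(p,q\in\{i^-,i^+\}).$$
For $A\subset E$ and $s>0$, let $M_A(s)=(m_pw_{pq}^s)$, where $m_p=1_A(p)$ for $p\in H$ and $m_*=\sum_{t_n\in A}2^{-ns}$. Writing $\rho$ for spectral radius, put
$$\delta^0(A)=\inf\{s>0:\rho(M_A(s))\le1\}.$$

For $F\subset H$, let $I(F)=\{j:j^-,j^+\in F\}$, and call $i=\max(I(F)\cup\{0\})$ the *level* of $F$. Clearly $\delta^0(F)=a_i$. For $s>a_i$, the total weight of first-return loops at $*$ for $M_{F\cup T}(s)$ is
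$$\Gamma_F(s)=\frac1{2^s-1}\Big(\beta_0^s+\sum_{j\in I(F)}\frac{\beta_j^s}{1-2\alpha_j^s}\Big).$$
The submatrix omitting $*$ has spectral radius less than $1$, so $\rho(M_{F\cup T}(s))<1$ exactly when $\Gamma_F(s)<1$. The function $\Gamma_F$ is strictly decreasing and tends to $\infty$ as $s\downarrow a_i$. By (8),
$$\delta^0(F)=a_i<\delta^0(F\cup T)\le b_i,\tag{9}$$
with equality on the right when $I(F)=\{1,\dots,i\}$.

Since $W=M_E(1)$ and $b_k<1$, we have $\rho(W)<1$. Let $v=(I-W)^{-1}\mathbf 1$, so $v>0$ and $Wv<v$. Replace $w_{pq}$ by $w_{pq}v_q/v_p$. This conjugates every $M_A(s)$ and so preserves (9). Now all row sums of $W$ are at most $1-4\eta$, for some $\eta\in(0,\frac14)$ independent of $\mathbf e\in\mathcal B$.

**Step 2: the maps.** Number the types $1,\dots,N$. Let $X=[0,N]$, $V=(-1,N+1)$ and $J_p=[p-1+\eta,p-\eta]$. Take a smooth partition of unity $(\chi_q)_{q=1}^N$ on $\mathbb R$ with $\chi_q=1$ on $J_q$ and $\int_X\chi_q=1$.

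Given $0<\varepsilon<\eta/N$ and $\zeta>0$, choose polynomials $\pi_q$ close to $\chi_q$ in $C^1(\overline V)$, and set
$$f_p(z)=\int_0^z\sum_q(w_{pq}+\varepsilon)\pi_q .$$
If the approximation is close enough, then for all $\mathbf e\in\mathcal B$ we have $\varepsilon/2\le f_p'\le1-2\eta$ on $\overline V$, $f_p(N)<1-2\eta$, and
$$\|\log f_p'-\log(w_{pq}+\varepsilon)\|_{C^1(J_q)}\le\zeta.\tag{10}$$
Define
$$u_p=\min J_p+f_p\quad(p\in H),\qquad u_{t_n}=\min J_*+2^{-n}(1-2\eta+f_*).$$
These are increasing uniform contractions of $V$. The images of $X$ are disjoint, and each lies in the interval $J_p$ of its type. The functions $\log u_a'$ are uniformly Lipschitz, which gives bounded distortion. So the maps form a CIFS.

Each $\delta(A)$ is continuous in $\mathbf e$. Indeed $u_a$ and $\log u_a'$ vary continuously, uniformly in $a$. By contraction and the Lipschitz bound, so does $|\omega|^{-1}\log u_\omega'$, uniformly in $\omega$.

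Let $M^\varepsilon_A(s)$ be defined using $w_{pq}+\varepsilon$ in place of $w_{pq}$. The chain rule and (10) give
$$e^{-s\zeta}\rho(M_A^\varepsilon(s))\le\lambda_A(s)\le e^{s\zeta}\rho(M_A^\varepsilon(s)).$$
The spectral radius is continuous in $(\mathbf e,\varepsilon,s)$ for $\varepsilon\ge0$ and $s>0$. Increasing $s$ by $t$ multiplies it by at most $(1-3\eta)^t$. Therefore, for the finitely many sets $A=F$ and $A=F\cup T$ with $F\subset H$,
$$\delta(A)\to\delta^0(A)\quad\text{as }\varepsilon,\zeta\to0,\text{ uniformly on }\mathcal B.\tag{11}$$

**Step 3: the spectrum.** Fix $\bar b$ with $\max_{\mathcal B}b_k<\bar b<1$. For small $\varepsilon,\zeta$ we have $\delta(E)\le\bar b$. If $z,z'\in J_*$, then (10) and contraction give $|\log u_\omega'(z)-\log u_\omega'(z')|\le\zeta/(2\eta)$. By (1), for small $\zeta$ and all $0<s\le\bar b$,
$$\frac{g_{A,s}(z)}{g_{A,s}(z')}\le e^{\zeta/(2\eta)}\le\frac1{2^{\bar b}-1}\le\sum_{j\ge1}2^{-js}.$$
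Since $u_{t_{n+j}}'=2^{-j}u_{t_n}'$, this proves (4). The spectrum is therefore
$$\bigcup_{F\subset H}[\delta(F),\delta(F\cup T)].$$

By (9), (11) and compactness of $\mathcal B$, for small $\varepsilon,\zeta$ the intervals of level $i$ have a common point. Their union is an interval $[a_i',b_i']$, and $a_0'=0$. The map $\Phi(\mathbf e)=(b_0',a_1',\dots,b_k')$ is continuous. By (9) and (11), we can make $|\Phi(\mathbf e)-\mathbf e|$ smaller than the radius of $\mathcal B$ throughout $\mathcal B$. Then $\mathbf e\mapsto\mathbf e^0+\mathbf e-\Phi(\mathbf e)$ maps $\mathcal B$ into itself. At a fixed point, $\Phi(\mathbf e)=\mathbf e^0$, and the spectrum is the target set. ∎

## 5. Proof of Theorem C

A *gap* is a component of $[0,h]\setminus K$. Since $K$ is perfect, the endpoints of gaps lie in $(0,h)$. We compare the scales visible at two different points of $K$, an idea from [DS].

**Lemma 4.** *Suppose $\theta=0$ and $x$ is an endpoint of a gap.*

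(i) *There are $y_n\in K\setminus\{x\}$ with $-\log|y_n-x|\sim x\ell_n$.*

(ii) *As $y\to x$ in $K\setminus\{x\}$, there are indices $n(y)\to\infty$ with $-\log|y-x|\sim x\ell_{n(y)}$.*

*Proof.* (i) Write $x=\delta(A)$ and put $y_n=\delta(A\triangle\{n\})$. Lemma 2 gives $|y_n-x|\asymp r_n^{\max(x,y_n)}$. So $y_n\to x$, and (i) follows.

(ii) For every small $\varepsilon>0$ we have $r_n^x\le R_{n-1}(x)\le r_n^{x-\varepsilon}S_E(\varepsilon)$. Hence $-\log R_{n-1}(x)\sim x\ell_n$. Write $y=\delta(A)$.

Suppose the gap lies to the left of $x$, so that $y>x$. Let $n$ be least with $\delta(A\cap[n])>x$. Then $n\in A$. Also $n\to\infty$ as $y\to x$, because $\delta(A\cap[n])\in(x,y]$ and bounded $n$ allows only finitely many values. Put $z=\delta(A\cap[n-1])\le x$. By Lemma 2,
$$r_n^y\lesssim y-z\lesssim R_{n-1}(x).$$
Thus $z\to x$, and the gap forces $z=x$ eventually. This proves (ii) in this case.

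Suppose the gap lies to the right, so that $y<x$. By (2) there is a least $n$ with $\delta(A\cup E_n)<x$. Then $n\notin A$, and $n\to\infty$ as before. With $z=\delta(A\cup E_{n-1})\ge x$, Lemma 2 gives $r_n^z\lesssim z-y\lesssim R_{n-1}(x)$. Again $z=x$ eventually, and (ii) follows. ∎

**The first assertion.** Let $K^*=h-K$, and mark the data of a system with spectrum $K^*$ by stars. If $K$ is uniformly perfect at $0$, then $K^*$ is uniformly perfect at $h$. By Theorem A, $K^*$ contains an initial interval. Then $K$ contains a terminal interval, and by Theorem A also an initial one. The same argument applies with $K$ and $K^*$ exchanged.

Suppose then that neither set is uniformly perfect at $0$. Then $\theta=\theta^*=0$, and $K$ has a gap $(a,b)$. Apply Lemma 4(i) to $K$ at $b$, and (ii) to $K^*$ at $h-b$. This gives $n'=n'(n)\to\infty$ with $(h-b)\ell^*_{n'}\sim b\ell_n$. Next apply (i) to $K^*$ at $h-a$, and (ii) to $K$ at $a$. This gives $n''$ with $a\ell_{n''}\sim(h-a)\ell^*_{n'}$. Therefore
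$$\ell_{n''}\sim\kappa\ell_n,\qquad\kappa=\frac{b(h-a)}{a(h-b)}>1.$$
So $n''>n$ for large $n$, and $\ell_{n+1}/\ell_n$ is bounded. But
$$\frac{\log2}{\ell_{n+1}+\log Q}\le\delta(\{n,n+1\})\le\frac{\log2}{\ell_n}.$$
These points of $K$ tend to $0$, and consecutive ones are comparable. Hence $K$ is uniformly perfect at $0$, a contradiction.

**The second assertion.** Let $K\ne[0,h]$ be an SIFS spectrum with first component $[0,a]$ and last component $[h-t,h]$. We claim that
$$1-r_1^t\le r_1^{h-a}(1-r_1^a).\tag{12}$$
This gives $t<a$ whenever $a>0$. If $K^*$ were also an SIFS spectrum, the first assertion would give $a,t>0$. We would then have both $t<a$ and $a<t$. So it remains to prove (12).

Take $s\in(a,h)\setminus K$, and note that $s>\theta$. Run the procedure of Lemma 3 with $F=\emptyset$ and $T=E$. The letter $1$ is accepted, and there is a last rejected letter $n$. If $G$ is the set accepted before $n$, then
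$$S_G(s)+R_n(s)\le1<S_G(s)+r_n^s .$$
Hence $R_n(s)<r_n^s$ and $R_n(s)\le1-r_1^s$.

Put $b=\delta([n])>s$. Then $R_n(b)<r_n^b$, so for each $j\le n$,
$$S_{E\setminus\{j\}}(b)=1-r_j^b+R_n(b)<1.$$
Thus $\delta(E\setminus\{j\})<b$. Every subset of $E$ either contains $[n]$ or omits some $j\le n$. So $b$ is the right endpoint of a gap, and $t\le h-b$. Finally,
$$1-r_1^t\le1-r_1^{h-b}\le1-S_{[n]}(h)=R_n(h)\le r_1^{h-s}R_n(s)\le r_1^{h-s}(1-r_1^s).$$
Letting $s\downarrow a$ outside $K$ proves (12). ∎

## 6. Proof of Theorem D

Any sequence of positive ratios with sum at most $1$ is realized by an SIFS on $[0,1]$. Its spectrum depends only on the ratios.

**(a)** Let $\phi_n=-\log R_n$ and $\theta<\sigma<s<s'$. The inequality $R_n(s')^{1/s'}\le R_n(s)^{1/s}$ gives $s'D(s')\le sD(s)$. The function $\phi_n$ is concave, and $\phi_n(\sigma)>0$ for large $n$. Hence $\phi_n(s)\ge\frac{s-\sigma}{s'-\sigma}\phi_n(s')$. This gives $(s-\sigma)D(s)\le(s'-\sigma)D(s')$. Let $\sigma\downarrow\theta$.

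**(b)** If $\delta(A)\ge\sigma>\theta$, Lemma 2 gives $0\le\delta(A)-\delta(A\cap[n])\le C_\sigma R_n(\sigma)$. Thus $K\cap[\sigma,h]$ is covered by $2^n$ intervals of length $C_\sigma R_n(\sigma)$, and
$$\dim_H(K\cap[\sigma,h])\le D(\sigma).\tag{13}$$
Let $\sigma\uparrow x$ and use (a).

**(c)** Tildes denote quantities of the random system. Changing the ratios by bounded factors changes neither $\theta$ nor $D$. Fix a finite set $F$ and rationals $\sigma,y,t$ with $\theta<\sigma<y$ and $0<t<\min(1,D(y))$. We prove that, almost surely,
$$\tilde\delta(F)\in(\sigma,y)\ \Longrightarrow\ \dim_H(\tilde K\cap(\sigma,y))\ge t.\tag{14}$$
There are countably many such choices, dimensions of finite subsystems are dense in $\tilde K$, and $D$ is continuous. So (14) implies (c).

*Blocks.* We first find disjoint finite sets $B_k\subset\mathbb N\setminus F$ with
$$\sum_k2^{-k}S_{B_k}(y)^{-t}<\infty.\tag{15}$$
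Choose $t<t'<D(y)$ and an integer $p\ge2$ with $\frac{t}{t'}\frac p{p-1}+\frac tp<1$. For large $n$ we have $R_n(y)\ge2^{-n/t'}$. Let $n_k\le kp/(p-1)$ be the $k$th positive integer not divisible by $p$. For $k=pi+j$ with $0\le j<p$, set
$$B_k=\{n_k\}\cup\{p^22^i(2m+1)+pj:m\ge0\},\qquad d_k=p^22^{i+1}.$$
These sets are disjoint. Every integer at least $n_k$ lies in $[b,b+d_k)$ for some $b\in B_k$. Monotonicity of the ratios gives $S_{B_k}(y)\ge R_{n_k}(y)/d_k$, and (15) follows from the choice of $p$. Replace each $B_k$ by a finite subset carrying at least half of $S_{B_k}(y)$. Then discard finitely many initial blocks to avoid $F$, and renumber.

*A density bound.* List $B_k$ as $a_1,\dots,a_N$ in nondecreasing order of $r_a$. Independently for each $k$, and independently of $(\xi_n)$, choose an index $J$ with $\mathbb P(J=j)=r_{a_j}^y/S_{B_k}(y)$. Put $B_k'=\{a_1,\dots,a_J\}$.

Fix $s$ with $\sigma\le s\le\min(y,1)$, and let $Y_j=\sum_{i\le j}(\xi_{a_i}r_{a_i})^s$. The $j$th increment lies in $[r_{a_j}^s/2,\,r_{a_j}^s]$ and has density at most $2/(\sigma r_{a_j}^s)$. So the density of $Y_J=\tilde S_{B_k'}(s)$ at $v$ is at most
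$$\sum_j\frac{r_{a_j}^y}{S_{B_k}(y)}\cdot\frac2{\sigma r_{a_j}^s}\,\mathbb P\big(0<v-Y_{j-1}\le r_{a_j}^s\big)\le\frac4{\sigma S_{B_k}(y)}.\tag{16}$$
Here at most two of the events occur simultaneously. Indeed, if the $j$th occurs with $j<N$, then $Y_{j+1}\ge v$ by the chosen order, which excludes all indices from $j+2$ on.

*Energy.* Let $\nu$ be the fair Bernoulli measure on $\{0,1\}^{\mathbb N}$. Put
$$A_\omega=F\cup\bigcup_{\omega_k=1}B_k',\qquad f(\omega)=\tilde\delta(A_\omega),\qquad\Omega=f^{-1}((\sigma,y)).$$
Suppose $\omega_k=0$ and $\omega_k'=1$. Condition on all random variables except those attached to $B_k$. This fixes $s=f(\omega)\le1$. If $\omega,\omega'\in\Omega$, the mean value theorem gives
$$|\tilde S_{A_{\omega'}}(s)-1|\le C|f(\omega')-f(\omega)|,\qquad C=\sum_n(\ell_n+\log2)r_n^\sigma<\infty.$$
The left side is the distance from $\tilde S_{B_k'}(s)$ to a conditionally fixed number. Since $t<1$, a random variable $Y$ with density at most $M$ satisfies $\mathbb E|Y-v|^{-t}\le C_tM^t$ for every $v$. By (16),
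$$\mathbb E\big[1_{\{\omega,\omega'\in\Omega\}}|f(\omega)-f(\omega')|^{-t}\big]\lesssim S_{B_k}(y)^{-t}.$$
The pairs that first differ at position $k$ have $\nu\times\nu$ measure $2^{-k}$. By (15) and Fubini's theorem, $f_*(\nu|_\Omega)$ almost surely has finite $t$-energy. If $\tilde\delta(F)\in(\sigma,y)$, then by (2) the set $\Omega$ contains all sequences beginning with sufficiently many zeros, so this measure is nonzero. The energy criterion [F, Theorem 4.13] proves (14).

**(d)** Let $\varphi$ be the reciprocal of the prescribed function. The two monotonicity properties imply that $\varphi$ is continuous and that, for $s,y>\theta$,
$$\varphi_y(s):=\varphi(y)\min\Big(\frac sy,\frac{s-\theta}{y-\theta}\Big)\le\varphi(s),$$
with equality at $y=s$. Choose a sequence $(y_k)$ taking every rational value above $\theta$ infinitely often. Let it vary slowly enough that $\varphi(y_k)/y_k$ and $\varphi(y_k)/(y_k-\theta)$ lie in $[1/k,k]$ for large $k$.

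Start with $n_1=2$ ratios. When $n_k$ ratios have been chosen, put
$$v_k=n_k\varphi(y_k)/y_k,\qquad v_k'=n_k\varphi(y_k)/(y_k-\theta).$$
Append $n_k^2$ ratios $2^{-v_k}$, followed by $\lceil2^{\theta v_k'}\rceil$ ratios $2^{-v_k'}$. Let $n_{k+1}$ be the new total. Then $v_{k+1}/v_k'\to\infty$ and $\log n_k=o(v_k)$. So the ratios are eventually nonincreasing, and their exponent of convergence is $\theta$.

Fix $s>\theta$. For $n_k\le m<n_k+n_k^2$,
$$-\log_2R_m(s)=\min\big(sv_k,(s-\theta)v_k'\big)+O(\log n_k)=n_k\big(\varphi_{y_k}(s)+o(1)\big).$$
For $n_k+n_k^2\le m<n_{k+1}$, we have $-\log_2R_m(s)\le sv_k'=o(m)$. Therefore
$$1/D(s)=\limsup_k\varphi_{y_k}(s)=\varphi(s).$$
Deleting finitely many ratios makes their sum at most $1$ and does not change $D$. ∎

## 7. Proof of Theorem E

**(a)** Let $N_1=2$ and $N_{k+1}=4^{N_k}$. For each $k$, take a block of $2^{N_k+1}$ similarities of ratio $4^{-N_k}$. Then
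$$S_E(s)=\sum_k2^{1-(2s-1)N_k}.$$
So $S_E(1)<1$, $\theta=\frac12$, and $[0,\frac12]\subset K$. The $k$th block alone has dimension $\frac12+\frac1{2N_k}$. Hence $Z=K\cap(\frac12,1]$ accumulates at $\frac12$.

The first $k$ blocks contain $n\le2^{N_k+2}$ letters, while $-\log_2R_n(s)\sim(2s-1)4^{N_k}$ for $s>\frac12$. Thus $D\equiv0$, and $\dim_HZ=0$ by (13).

The local dimension is $1$ on $[0,\frac12]$ and $0$ on $Z$. It is discontinuous at $\frac12$, and none of the alternatives in (C3) holds.

**(b)** The idea is that two letters with equal ratios are interchangeable in a similarity subsystem, but cease to be so when a nonlinear map is present.

*The system.* On $X=[0,1]$, with neighbourhood $(-1,2)$, let
$$u_0(z)=\frac z{20},\qquad u_2(z)=\frac23-\frac1{z+3}.$$
Then $u_2(X)=[\frac13,\frac5{12}]$, and $\frac1{16}\le u_2'\le\frac19$ on $X$. Put $y=\delta(\{0,2\})\in(0,1)$ and $g=g_{\{0,2\},y}$.

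Both maps are increasing and concave, so (1) shows that $g$ is nonincreasing. It also shows that $g$ is Lipschitz. Since $u_2'$ is strictly decreasing, the equation $L_{\{0,2\},y}g=g$ makes $g$ strictly decreasing.

Any positive continuous solution $\hat g$ of this equation is a multiple of $g$. Indeed, if $\hat g/g$ attains its maximum at $z$, the equation shows that it does so at $u_0(z)$, and hence at $0$. The same holds for its minimum.

Choose $\frac12<p_1<p_2<1$ with $\gamma=g(p_2)/g(p_1)\in(\frac12,1)$. Choose $q$ with $\gamma/(1+2\gamma)<q<\frac13$. Then
$$\frac{(1+\gamma)q}{1-q}>\gamma,\qquad\gamma+\frac{(1+\gamma)q}{1-q}>1.\tag{17}$$
Put $\mu=q^{1/y}$, and choose $0<x<y$ with $\mu^x<\frac13$. Define $\varrho$ by $20^{-x}+\varrho^x=1$. Since $1<\lambda_{\{0,2\}}(x)\le20^{-x}+9^{-x}$, we have $\varrho<\frac19$. Add the similarities
$$u_1(z)=\tfrac1{10}+\varrho z,\qquad u_{(n,j)}(z)=p_j+\mu^n(1+z)\quad(n\ge n_0,\ j=1,2).$$
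For large $n_0$ all the images of $X$ are disjoint subsets of $X$, and we obtain a CIFS with $\theta=0$. Let $T$ be the set of pairs $(n,j)$, in lexicographic order.

*Near $x$.* We have $\delta(\{0,1\})=x$ and $\delta(\{0,2\})>x$. Also $\delta(\{1,2\})>x$, because $\varrho^x+16^{-x}>1$. By (2), for large $n_0$ we have $\delta(\{i\}\cup T)<x/2$ for $i=0,1,2$. So all points of $K$ near $x$ have the form $\delta(\{0,1\}\cup B)$ with $B\subset T$.

These subsystems consist of similarities. Their dimensions depend only on whether $B$ contains zero, one or two letters at each level $n$. Truncating $B$ after level $n$ leaves at most $3^n$ possible dimensions, and changes the dimension by $O(\mu^{nx})$ by Lemma 2. Hence
$$\dim_xK\le\frac{\log3}{\log\mu^{-x}}<1.$$

*Near $y$.* Let $F=\{0,2\}$ and $y'=\delta(F\cup T)$. Lemma 2 gives $y'>y$. Consider finite sets $A$ with $F\subset A\subset F\cup T$, and $s\in[y,y']$. As $n_0\to\infty$, we have $s\to y$, $S_T(s)\to0$ and $\lambda_A(s)\to1$, uniformly in these choices.

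The functions $g_{A,s}$ are uniformly bounded above and away from zero, and uniformly Lipschitz by (1). Every subsequential limit as $n_0\to\infty$ is fixed by $L_{F,y}$, and so is a multiple of $g$. By the Arzelà–Ascoli theorem,
$$\frac{g_{A,s}(u_{(n,j)}(z))}{g_{A,s}(p_1)}\longrightarrow\gamma^{\,j-1},\qquad\mu^s\longrightarrow q,$$
uniformly in $A$, $s$, $n\ge n_0$ and $z$.

After division by $\mu^{ns}g_{A,s}(p_1)$, the inequalities (4) for the letters $(n,2)$ and $(n,1)$ thus converge to the two strict inequalities (17). So (4) holds for large $n_0$. Lemma 3 gives $[y,y']\subset K$, and therefore $\dim_yK=1$. ∎
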